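\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\L{\mathbf L}
\def\G{\mathcal L}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\O{\mathcal O}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\oW{\overline W}
\def\wto{\rightharpoonup}
\def\step#1{\medskip\noindent{\bf #1.}}

\begin{document}

\title{\bf Global Solutions to a Hyperbolic System with Discontinuous Gradient-Dependent Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional isentropic gas dynamics with two proportional pressure laws, one for compression and a lower one for expansion. This is the active/passive switch of the Savage--Hutter avalanche model. We prove that weak solutions exist globally in time for all periodic data of finite energy. The data may be large, have unbounded variation, and contain vacuum. Along almost every particle path the density has bounded variation, and each of its jumps is a Lax shock across which the switching function is approximately continuous. The theorem covers isothermal gases, the Savage--Hutter model with an arbitrarily small surcharge, and every polytropic law after a modification below an arbitrarily small density.
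\end{abstract}

\section{Introduction}

Consider the system
\begin{equation}\label{sys}
\rho_t+(\rho u)_y=0,\qquad (\rho u)_t+(\rho u^2+P)_y=\rho f,
\end{equation}
where the pressure depends on the sign of the velocity gradient:
\begin{equation}\label{law}
P=\big[\theta k+(1-\theta)\big]\,p(1/\rho),\qquad
\theta=\begin{cases}1&\hbox{if } u_y>0,\\ 0&\hbox{if } u_y<0.\end{cases}
\end{equation}
Here $0<k<1$. Where $u_y=0$ the medium is rigid, and $\theta\in[0,1]$ is an additional unknown. We allow for gravity and basal friction by taking
\begin{equation}\label{force}
f\in g-\kappa\,{\rm Sign}(u),\qquad g\in\R,\quad \kappa\ge0,\quad {\rm Sign}(0)=[-1,1].
\end{equation}
For $p=a\rho^2$ these are the equations of Savage and Hutter \cite{SH} for a granular layer of depth $\rho$ on an inclined plane. The constant $k$ is then the ratio of the active to the passive earth pressure coefficient.

As a function of the specific volume $v=1/\rho$, the pressure law will satisfy:
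\begin{itemize}
\item[{\bf(A1)}] {\it $p\in\mathcal C^2(]0,\infty[)$ is positive and, for some constant $\Gamma$,}
$$1\le -vp'/p\le\Gamma,\qquad 0<pp''\le4(p')^2 .$$
\item[{\bf(A2)}] $\int_1^\infty p(v)\,dv=+\infty$.
\end{itemize}
Both conditions hold for $p=a\rho^\gamma+b\rho$ with $a\ge0$, $b>0$, $1\le\gamma\le3$. The case $a=0$ is an isothermal gas, and $\gamma=2$ is a granular layer carrying a uniform surcharge. Every law $p=\rho^\gamma$ with $\gamma>1$ satisfies (A1), and can be changed at arbitrarily small densities so that (A2) holds too. Indeed, it suffices to let $\gamma(v)=-vp'/p$ decrease until it equals $1$, with $v|\gamma'(v)|\le2$.

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is a {\bf weak solution} with initial data $(\bar\rho,\bar u)$ if there are measurable functions $\theta\in[0,1]$ and $f$ with the following properties.
\begin{itemize}
\item[(i)] At a.e.\ point where $\rho>0$, the approximate derivative $u_y$ exists and \eqref{law}--\eqref{force} hold. Where $\rho=0$ one has $P=0$.
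\item[(ii)] The functions $\rho,\rho u^2,P$ are locally integrable, and \eqref{sys} holds in distributions.
\item[(iii)] The map $t\mapsto(\rho,\rho u)(t,\cdot)$ is weakly continuous and equals $(\bar\rho,\bar\rho\bar u)$ at $t=0$.
\end{itemize}
\end{definition}

Scalar laws whose flux switches with the sign of the gradient were studied by Amadori, Bressan and Shen \cite{ABS1,ABS2}; see also \cite{LTT}. The condition $k<1$ corresponds to their stable case, in which the equation generates a contractive semigroup in $\L^1$. Bressan and Shen \cite{BS} showed that the trajectories of this semigroup are singled out by the admissibility of shocks together with the continuity of $\theta$ in space. No such contraction is available for the system \eqref{sys}--\eqref{law}.

For $k=1$, large solutions are obtained by compensated compactness \cite{DiP}. The existence theorems for the Savage--Hutter equations by Gwiazda \cite{Gw}, and by Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} in two dimensions, assume a pressure coefficient that does not depend on the velocity gradient. The switch is retained in computations \cite{TNGH}, but we know of no earlier global existence theorem that includes it. The closest results concern wave equations with hysteresis \cite{Kr,Vi}. In particular, the use of hysteretic dissipation as a source of compactness goes back to Visintin \cite{Vi}. The next example shows what changes when $k<1$.

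\begin{example}{\rm
Let $g=\kappa=0$ and fix $P_0>0$. Any measurable $\rho(y)$ with $kp(1/\rho)\le P_0\le p(1/\rho)$ gives a steady solution, with $u\equiv0$ and $P\equiv P_0$. Hence density oscillations of arbitrarily high frequency can last forever, in spite of genuine nonlinearity.}
\end{example}

One must therefore prove that oscillations are never created. Away from shocks this will follow from energy inequalities, much as in Lions' theory of compressible viscous flow \cite{Li}. At a shock these inequalities are not enough: part of the energy that should be dissipated could instead be stored in fine layers of alternating density, left behind the front. We exclude this by means of the weighted relative entropy method, or $a$-contraction, of Vasseur and Kang--Vasseur \cite{Va,KV}. For weak shocks, weights of the sharp order were obtained in \cite{GKV}. Here we need, and prove, a version for shocks of all strengths, with the explicit weight $1/p$. Our approximate solutions inherit this contraction because their shocks are moved by a variant of Glimm's random choice \cite{Gl}.

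Section~\ref{s2} states the theorem. Section~\ref{s3} proves the inequality for shocks. Approximate solutions are constructed in Section~\ref{s4}, and their weak limit is described in Section~\ref{s5}. The proof is completed in Section~\ref{s6}. Standard facts on BV functions and on disintegration of measures can be found in \cite{AFP}.

\section{An existence theorem}\label{s2}

Define
$$W(v)\doteq\int_v^1p(w)\,dw,\qquad W(w|v)\doteq W(w)-W(v)+p(v)(w-v)\ge0 .$$
We consider periodic data. After rescaling $t$ and $y$, the mass in one period is $1$. Let $\bar Y$ be an increasing map which pushes the measure $dx$ forward to $\bar\rho\,dy$. Through $y=\bar Y(x)$, we regard $\bar u$ and $\bar v=1/\bar\rho$ as functions of the mass coordinate $x\in\T=\R/\mathbb Z$. Note that $\bar v=\bar Y'$ a.e., while vacuum corresponds to the singular part of $d\bar Y$. The only assumption on the data is
\begin{equation}\label{data}
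\bar E\doteq\int_\T\Big(\frac{\bar u^2}2+W(\bar v)\Big)dx<\infty .
\end{equation}

\begin{theorem}\label{THM}
Let $0<k<1$ and assume {\bf(A1)--(A2)}. For all periodic data satisfying \eqref{data}, the system \eqref{sys}--\eqref{force} has a spatially periodic weak solution, defined for all $t\ge0$.

Moreover, there are increasing maps $Y(t,\cdot)$ pushing $dx$ forward to $\rho(t,y)\,dy$, with $Y(0,\cdot)=\bar Y$, such that in the coordinates $(t,x)$ the following holds.
\begin{itemize}
\item[(i)] One has $Y_t=u$, $u_t+P_x=f$, and
\begin{equation}\label{en}
\Big(\frac{u^2}2+K\,W(v)\Big)_t+(Pu)_x\le uf\qquad\hbox{for every }K\in[k,1].
\end{equation}
For a.e.\ $t$, the energy $\int_\T(u^2/2+W(v))\,dx$ is at most $\bar E+\int_0^t\!\int_\T uf$.
\item[(ii)] For a.e.\ $x$, the functions $v(\cdot,x)$ and $1/v(\cdot,x)$ have bounded variation on bounded time intervals, and $v(0+,x)=\bar v(x)$.
\item[(iii)] For a.e.\ $x_0$, every jump of $v(\cdot,x_0)$ is a Lax shock. Namely, if $t_0$ is the time of the jump and $v^\pm=v(t_0\pm,x_0)$, there are $u^\pm$ and $\sigma\ne0$ with
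\begin{equation}\label{RH}
v^+<v^-,\qquad u^+-u^-=\sigma(v^--v^+),\qquad p(v^+)-p(v^-)=\sigma(u^+-u^-),
\end{equation}
such that, in $\L^1_{loc}(\R^2)$ as $r\to0$,
$$(v,u,\theta)(t_0+rt,\,x_0+rx)\ \longrightarrow\ \begin{cases}(v^-,u^-,0)&\hbox{if }t<x/\sigma,\\ (v^+,u^+,0)&\hbox{if }t>x/\sigma.\end{cases}$$
\end{itemize}
\end{theorem}

By (iii), $\theta$ has no jump across a shock. This is a counterpart, for the system, of the selection condition in \cite{BS}.

\begin{remark}{\rm
Two questions remain open. The first is uniqueness. The second concerns the pure power laws $p=\rho^\gamma$, $\gamma>1$, which include the Savage--Hutter model with no surcharge. Assumption (A2) is used only once, to prove the lower bound \eqref{low} on the pressure along a.e.\ particle path. Under (A1) alone, the conclusions of the theorem hold for every limit of our approximations that satisfies \eqref{low}. We have not shown that this is always the case.}
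\end{remark}

\section{An inequality for pairs of shocks}\label{s3}

We write $[\,\cdot\,]_\pm$ for positive and negative parts, and set $H(v)\doteq W(v|1)$. By (A1), the function $vp(v)$ is nonincreasing and $v^\Gamma p(v)$ is nondecreasing. Hence $p$ maps $]0,\infty[$ onto itself, $W(0+)=\infty$, and
\begin{equation}\label{elem}
[W]_+\le p,\qquad [W]_-\le p(1)[\ln v]_+,\qquad vp\le C(1+[W]_+),\qquad v+|W|\le C(1+H).
\end{equation}

Given $U=(v,u)$ and $\delta>0$, the {\bf forward shock} of strength $\delta$ with right state $U$ has left state $U^\flat=(v^\flat,u+\delta)$ and speed $\sigma>0$, uniquely determined by
$$\sigma(v-v^\flat)=\delta,\qquad p(v^\flat)-p(v)=\sigma\delta .$$
For $\delta=0$ we put $U^\flat=U$ and $\sigma=\sqrt{-p'(v)}$. Backward shocks are obtained by the reflection $(x,u)\mapsto(-x,-u)$. The function $\Psi(v,\delta)\doteq p(v^\flat)$ is $\mathcal C^1$, with $\Psi_\delta>0$. Distinguishing the cases $v^\flat\ge v/2$ and $v^\flat<v/2$ for the upper bound, we find
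\begin{equation}\label{psi}
\delta^2/v\ \le\ \Psi(v,\delta)\ \le\ p(v/2)+2\delta^2/v\qquad(\delta\ge0).
\end{equation}

Fix a reference forward shock with states $U_L,U_R$, pressures $p_L>p_R$, and strength $\bar\delta=u_L-u_R>0$. For $*\in\{L,R\}$ define
$$\eta_*(v,u)\doteq\frac{(u-u_*)^2/2+W(v|v_*)}{p_*}\,,\qquad q_*(u,P)\doteq\frac{(u-u_*)(P-p_*)}{p_*}\,,$$
and write $q_*(U)\doteq q_*(u,p(v))$. Let $\K_n\doteq[1/n,n]\times[-n,n]\times[0,n]$.

\begin{lemma}\label{L1}
(i) Every forward shock $(U^\flat,U,\sigma)$ of strength $\delta\ge0$ satisfies
\begin{equation}\label{I1}
(q_R-\sigma\eta_R)(U)\le(q_L-\sigma\eta_L)(U^\flat).
\end{equation}
(ii) There is $n_0$, depending on the reference shock, with the following property. Let $\eta_R(U)\le\eta_L(U)$. Assume either that $\delta\le0$ and $0\le P\le p(v)$, or that $\delta>0$, $P=\Psi(v,\delta)$ and $(v,u,\delta)\notin\K_{n_0}$. Then
\begin{equation}\label{I2}
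(q_R-q_L)(u+\delta,P)\le\delta\,\frac{P-p(v)}{p_R}\,.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} By continuity it suffices to prove (i) for $\delta>0$. Set $z=1/\sigma$. The quantities
$$m=u-zp,\qquad v+zu,\qquad \xi=v+z^2p$$
take the same values at $U$ and at $U^\flat$. With $A=W-z^2p^2/2$, one has
$$\eta_*-zq_*=\frac{(m-u_*)^2/2+A-W(v_*)}{p_*}+(v+zu)-(v_*+zu_*).$$
Thus \eqref{I1} says that
\begin{equation}\label{split}
\Big[\frac{(m-u_R)^2}{2p_R}-\frac{(m-u_L)^2}{2p_L}\Big]+\Theta+\hbox{const}\ \ge\ 0,\qquad\Theta\doteq\frac A{p_R}-\frac{A^\flat}{p_L}+z\bar\delta .
\end{equation}
Equality holds at the reference shock. The bracket is a convex quadratic in $m$, and it is stationary at the reference shock. It remains to show that $\Theta$ is also minimal there. Since $dA=-p\,d\xi+zp^2dz$,
$$d\Theta=\Big(\frac{p^\flat}{p_L}-\frac p{p_R}\Big)d\xi+\Big(\bar\delta+\frac{zp^2}{p_R}-\frac{z(p^\flat)^2}{p_L}\Big)dz .$$
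For fixed $z$, the volumes $v^\flat<v$ are the two points where the convex function $w+z^2p(w)$ equals $\xi$. As $\xi$ grows, $p^\flat/p$ increases from $1$ to $\infty$. Hence $\Theta$ is minimal when $p^\flat/p=\lambda\doteq p_L/p_R$.

Now take $p^\flat=\lambda p$, and call $V$ the inverse of the function $p$. Then
$$z^2=\frac1{\lambda-1}\int_1^\lambda|V'(sp)|\,ds,\qquad d\Theta=\frac{\lambda-1}{p_R}\,(\bar zp_R^2-zp^2)\,dz,$$
where $\bar z$ is the reference value of $z$. By (A1), $|V'(p)|$ is decreasing and $p^4|V'(p)|$ is nondecreasing. So $z$ decreases with $p$, while $zp^2$ does not decrease. Therefore $\Theta$ is minimal at $p=p_R$, proving (i).

\step{2} Let $\alpha=1/p_R-1/p_L>0$. For suitable constants $u_0,e_0$,
$$(q_R-q_L)(u,P)=\alpha P(u-u_0)-\bar\delta,\qquad \eta_R-\eta_L=\alpha\big[(u-u_0)^2/2+W(v)-e_0\big].$$
If $\eta_R(U)\le\eta_L(U)$, then \eqref{I1} with zero strength gives $\alpha p(v)[u-u_0]_+\le\bar\delta$. In the case $\delta\le0$, the left side of \eqref{I2} is therefore $\le0$, and the right side is $\ge0$.

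Let $\delta>0$ and suppose that \eqref{I2} fails, that is,
\begin{equation}\label{fail}
\alpha P(u-u_0)-\frac{P\delta}{p_L}+\frac{p(v)\delta}{p_R}>\bar\delta .
\end{equation}
From $\eta_R(U)\le\eta_L(U)$ and \eqref{elem} we get $v\ge c>0$, $vp(v)\le C$ and $|u-u_0|^2\le C\ln(2+v)$. If $P\ge2\lambda p(v)$, then \eqref{fail} yields $\delta\le C|u-u_0|$. Otherwise $\delta^2\le Pv\le C$. In both cases $\delta^2\le C\ln(2+v)$, and $P\le C\ln(2+v)/v$ by \eqref{psi}. The left side of \eqref{fail} thus tends to zero as $v\to\infty$. Hence $v$, $u$ and $\delta$ are bounded, proving (ii).
\end{proof}

\section{Approximate solutions}\label{s4}

We work on a time interval $[0,T]$, where $T$ is an arbitrary positive integer. Constants may depend on $T$. Subsequences are chosen by a diagonal procedure, so that they serve for all $T$.

\step{1} {\it The scheme.} Let $M_n\ge n$ be a bound for $\Psi$ and $1/\sigma$ on $\K_{2n}$. Choose a mesh size $h=1/N\le e^{-M_n}$ with $N$ a multiple of $n!$, and set $x_j=jh$. Every rational number is a node for $n$ large. Extend $\Psi$ by
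$$\Psi(v,\delta)\doteq p(v)\big[k+(1-k)e^{p(v)\delta/h^2}\big]\qquad(\delta<0).$$
For $\delta<0$ we then have
\begin{equation}\label{neg}
kp\le\Psi\le p,\qquad(\Psi-kp)|\delta|\le h^2 .
\end{equation}
The cell $[x_j,x_{j+1}[$ carries a state $U_j=(v_j,u_j)$, with $U_{j+N}=U_j$. At the node $x_j$ we determine $\delta_j,\delta_j',P_j,u_j^*$ from
$$u_j^*=u_j+\delta_j=u_{j-1}-\delta_j'\,,\qquad P_j=\Psi(v_j,\delta_j)=\Psi(v_{j-1},\delta_j').$$
Since $\Psi_\delta$ is locally bounded away from zero and $\Psi\to\infty$ as $\delta\to\infty$, these equations have a unique solution, locally Lipschitz in the states.

Two {\bf waves} act on the cell $j$: a forward one, with $(\delta,P)=(\delta_j,P_j)$ and sign $+$, and a backward one, with $(\delta,P)=(\delta'_{j+1},P_{j+1})$ and sign $-$. Each wave has a weight $\beta=\beta(v_j,u_j,\delta)\in[0,1]$. For $\delta\ge0$, $\beta$ is a smooth cutoff, equal to $1$ on $\K_n$ and to $0$ outside $\K_{2n}$. For $\delta<0$ we set $\beta=0$. The states evolve by the following rules.
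\begin{itemize}
\item Each wave contributes $\frac{1-\beta}h\big(-\delta,\,\pm(P-p(v_j))\big)$ to $\dot U_j$.
\item Each wave makes $U_j$ jump to $(v_j^\flat,\,u_j\pm\delta)$ at random times, with rate $\beta\sigma/h$. Only one jump occurs at a time.
\item The force $f_j=g-\kappa\tanh(nu_j)$ is added to $\dot u_j$.
\end{itemize}
Positions $Y_j$, $j\in\mathbb Z$, are defined by $\dot Y_0=u_0^*$ and $Y_{j+1}-Y_j=hv_j$. Initially $Y_j=\bar Y(x_j+)$, and $u_j$ is the mean of $\bar u$ on the cell. By Jensen's inequality, the initial value of $h\sum(u_j^2/2+W(v_j))$ is at most $\bar E$. Unless stated otherwise, sums run over one period.

We call $v^n,u^n,u^{*n},P^n,f^n,Y^n$ the functions equal to $v_j,u_j,u_j^*,P_j,f_j,Y_j$ on the cell $j$. We also set
$$Q_j\doteq P_j\big(|\delta_j|+|\delta_j'|\big),\qquad Q\doteq\sum_jQ_j .$$

\step{2} {\it The generator.} These rules define a piecewise deterministic Markov process \cite{Da}. For a function $F$ of time and of the state, let $\G F$ be its right derivative along the deterministic flow, plus the sum over all waves of the jump rate times the jump of $F$. Then
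\begin{equation}\label{cons}
\G Y_j=u_j^*,\qquad h\G v_j=u_{j+1}^*-u_j^*,\qquad h\G u_j=P_j-P_{j+1}+hf_j .
\end{equation}
Note that $P_j|u_j-u_{j-1}|\le Q_j$, that $P\ge kp$, and that $\sigma\delta^2\le P\delta$ for $\delta\ge0$. Hence, if $A'$ is Lipschitz and $|B'|\le Cp$,
\begin{align}
h\G A(u_j)&=P_jA'(u_j)-P_{j+1}A'(u_{j+1})+hA'(u_j)f_j+\O(1)\|A''\|_\infty(Q_j+Q_{j+1}),\label{A}\\
h\G B(v_j)&=\O(1)\,(Q_j+Q_{j+1}).\label{B}
\end{align}
For the energy we have the exact formulas
\begin{equation}\label{ke}
h\G\frac{u_j^2}2=P_ju_j^*-P_{j+1}u_{j+1}^*+hu_jf_j-\sum\omega,\qquad h\G W(v_j)=\sum\omega',
\end{equation}
where the sums run over the two waves, and
$$\omega=(1-\beta)P\delta+\beta\,\frac{P+p}2\,\delta,\qquad\omega'=(1-\beta)p\delta+\beta\sigma\big(W(v^\flat)-W(v)\big).$$
If $\delta\ge0$, the convexity of $p$ gives $0\le\omega'\le\omega$, and $\omega\ge P\delta/2$. If $\delta<0$ we use \eqref{neg}. In all cases
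\begin{equation}\label{om}
|\omega|\le P|\delta|,\qquad\omega\ge\omega',\qquad\omega\ge k\omega'-h^2,\qquad\omega-\tfrac{1+k}2\,\omega'\ge cP|\delta|-Ch^2 ,
\end{equation}
with $c>0$. Therefore $E\doteq h\sum\big(u_j^2/2+\frac{1+k}2H(v_j)\big)$ satisfies
\begin{equation}\label{LE}
\G E\le-cQ+C(1+E).
\end{equation}
For fixed $n$, the jumps have bounded rates and take place within a compact set of cell states. Moreover, the sublevel sets of $E$ are compact. So \eqref{LE} shows that the process is defined for all times, and that the expectation of $\int_0^TQ\,dt$ is bounded uniformly in $n$.

\step{3} {\it Choice of a sample path.} Let $F=F^n$ be a sequence of locally Lipschitz functionals with one-sided directional derivatives. Assume that, for some $m$, a jump of strength $\delta$ changes $F$ by at most $CM_n^mh\delta$. By Doob's inequality, the martingale $\mathcal M(t)=F(t)-F(0)-\int_0^t\G F$ satisfies
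$$\mathbb E\sup_{t\le T}|\mathcal M|^2\le4\,\mathbb E\int_0^T\sum_{\rm waves}\frac{\beta\sigma}h\,(CM_n^mh\delta)^2dt\le C'M_n^{2m}h .$$
This is summable in $n$. Hence, almost surely,
\begin{equation}\label{dyn}
F(t)-F(s)=\int_s^t\G F+o(1)\qquad\hbox{as $n\to\infty$, uniformly for }0\le s\le t\le T.
\end{equation}
Taking $F=E$, for all large $n$ we obtain
\begin{equation}\label{basic}
\sup_{t\le T}E+\int_0^TQ\,dt\le C .
\end{equation}
By \eqref{psi}, every wave satisfies $[\delta]_+^3\le vP|\delta|$. Moreover $h\sum v_j\le C$ and $\sum(\delta_j+\delta_j')=0$. Using H\"older's inequality we get
\begin{equation}\label{delta}
h\sum_{\rm waves}[\delta]_+^3\le CQ,\qquad h\sum_{\rm waves}|\delta|=2h\sum_{\rm waves}[\delta]_+\le C(hQ)^{1/3}.
\end{equation}
In particular $u^{*n}-u^n\to0$ in $\L^1$. Taking $F=h\sum Y_j$, we see that $Y^n$ is locally bounded, uniformly in $n$.

By stopping the process, \eqref{dyn} now extends to functionals whose jumps obey the above bound on each set where $E+|Y_0|$ is bounded. All functionals used below are of this kind. We need only countably many, since parameters can be taken rational and test functions can be taken in countable dense families. We fix a sample path for which \eqref{dyn} holds for all of them. From now on, nothing is random.

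For functions of states in distinct cells, $\G$ acts on one cell at a time. For functionals involving the $Y_j$, the product and chain rules hold up to terms $\O(M_n^mh^2\delta^2)$ per jump. These contribute $o(1)\,Q$ to $\G F$.

\step{4} {\it Integrability.} We claim that
\begin{equation}\label{high}
\int_0^T\!\!\int_\T\Big\{P^n\big(1+[W(v^n)]_++(u^n)^2\big)+|u^n|^3\Big\}dx\,dt\le C .
\end{equation}
For a rational $r\in\,]0,1]$, let $S_j\doteq h\sum_{0<x_l<r}(1-x_l/r)\,u_{j-l}$. This sum does not involve the cell $j$, and
\begin{equation}\label{S}
|S_j|\le C\sqrt r,\qquad\G S_j=-P_j+\frac hr\sum_{0\le x_l<r}P_{j-l}+\O(r).
\end{equation}
Take $r=1$ and $F=h\sum[W(v_j)]_+S_j$. By \eqref{B} and \eqref{basic},
$$\iint P^n[W(v^n)]_+\le C+C\iint P^n .$$
On the other hand, $\Psi$ is bounded where $W(v)\le M$ and $\delta\le1$. Hence
\begin{equation}\label{Pj}
P_j\le C_M+Q_j+P_j[W(v_j)]_+/M\qquad\hbox{for every }M>0 .
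\end{equation}
Choosing $M$ large, we bound the first two terms in \eqref{high}.

Next take $r=1$ and $F=h\sum S_ju_j^2/2$. Here $S_j-S_{j-1}=h(u_{j-1}-\int u^n)$. Summing by parts in \eqref{A}, and using $h\max|u_j|\le C$ to replace $u_{j-1}$ by $u_j$, we find
$$\G F\ge h\sum P_j\Big(\frac{u_j^2}2-u_j\int_\T u^n\Big)-C(1+Q).$$
This bounds $\iint P^n(u^n)^2$.

Finally, let $\chi\ge0$ be smooth with compact support in $\R$, and equal to $1$ on $[0,1]$. Write $\chi_j=\chi(x_j)$. In analogy with \cite{LPT}, take $F=h\sum_{j\in\mathbb Z}\chi_jY_{j+1}[u_j]_+^2$. Since $\chi_jY_{j+1}-\chi_{j-1}Y_j\ge-Ch$,
$$\G F\ge h\sum_{j\in\mathbb Z}\chi_j\,u_{j+1}^*[u_j]_+^2-C\Big(1+Q+\int_\T P^n|u^n|\Big).$$
As $3u_{j+1}^*[u_j]_+^2\ge[u_j]_+^3-[\delta'_{j+1}]_+^3$, the estimate \eqref{delta} yields a bound on $\iint[u^n]_+^3$. The negative part is treated with $F=-h\sum_{j\in\mathbb Z}\chi_jY_j[u_j]_-^2$. This proves \eqref{high}.

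It follows that
\begin{equation}\label{equi}
P^n,\quad P^nu^n,\quad P^nv^n,\quad(u^n)^2,\quad W(v^n)\qquad\hbox{are equi-integrable on }[0,T]\times\T.
\end{equation}
For $P^n$ use \eqref{Pj} and $h\int Q\to0$. For $W(v^n)$ use \eqref{elem}. For $P^nv^n$ use \eqref{delta}, together with the bound $Pv\le2P+C+2[\delta]_+^2$, which comes from \eqref{psi}.

\step{5} {\it An interaction estimate.} Write $I_r(x_0)=[x_0-r,x_0+r]$. For rational $x_0$ and $r<1/8$, let $[a,b]=I_{2r}(x_0)$ and
$$F=h^2\sum_{a<x_i<x_j<b}(x_i-a)(b-x_j)\,A(u_j-u_i),\qquad A(s)=s|s|/2 .$$
We apply \eqref{A} to each of the two cells and sum by parts. The terms arising on the diagonal are controlled by $P_{i+1}|u_{i+1}-u_i|\le Q_{i+1}$. Hence
$$\G F\le-h^2\!\!\sum_{a<x_i<x_j<b}\!\!\big[(x_i-a)P_j+(b-x_j)P_i\big]|u_j-u_i|+Cr^3\Big(\sum_{a\le x_j\le b}Q_j+\int_a^b|u^n|\Big).$$
Moreover $|F|\le Cr^3\int_a^b(u^n)^2$. We conclude that
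\begin{equation}\label{inter}
\int_0^T\!\!\iint_{I_r(x_0)^2}P^n(t,x)\,|u^n(t,x)-u^n(t,x')|\,dx\,dx'dt\le Cr^2\nu^n\big(I_{2r}(x_0)\big)+o(1),
\end{equation}
where the measures
$$\nu^n\doteq\sum_j\Big(\int_0^TQ_j\,dt\Big){\rm Dirac}_{x_j}+\Big(u^n(0,x)^2+u^n(T,x)^2+\int_0^T|u^n|\,dt\Big)dx$$
have uniformly bounded mass.

\section{The weak limit}\label{s5}

\step{1} {\it Convergence.} By \eqref{cons} and \eqref{equi}, along a subsequence $u^n(t)\wto u(t)$ weakly in $\L^2(\T)$, uniformly in $t$. Outside the set $\{v^n>M\}$, whose measure is at most $C/M$, we have $P^n\ge kp(M)$. Summing \eqref{inter} over a covering of $\T$ therefore gives
$$\limsup_{n\to\infty}\frac1r\int_0^T\!\!\iint_{|x-x'|<r}|u^n(t,x)-u^n(t,x')|\le\frac{Cr}{p(M)}+\frac C{\sqrt M}\,.$$
Spatial averages of $u^n$ converge strongly. Hence $u^n\to u$ in $\L^1$, and also in $\L^2$ by \eqref{high}. For a further subsequence, weakly in $\L^1$,
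$$P^n\wto P,\qquad P^nu^{*n}\wto Pu,\qquad W(v^n)\wto\oW,\qquad f^n\wto f,$$
and $f$ satisfies \eqref{force}. By \eqref{cons} and monotonicity, for every $t$ the functions $Y^n(t,\cdot)$ converge a.e.\ to
$$Y(t,\cdot)\doteq\bar Y+\int_0^tu(s,\cdot)\,ds ,$$
and $v^n(t,x)\,dx\wto dY(t,\cdot)$. We call $v\doteq Y_x$ the density of the absolutely continuous part of this measure.

By \eqref{B}, if $|B'|\le Cp$ and $\chi$ is smooth, the functions $t\mapsto\int\chi B(v^n)\,dx$ are compact in $\L^1(0,T)$. Together with \eqref{equi}, this lets us assume that, for $t$ outside a null set $\N$,
\begin{equation}\label{aet}
u^n(t)\to u(t)\ \hbox{ in }\L^2,\qquad\int_0^xW(v^n(t))\to\int_0^x\oW(t)\ \hbox{ uniformly in }x\in[0,1].
\end{equation}
Passing to the limit in \eqref{cons}--\eqref{om}, we obtain $u_t+P_x=f$. Moreover, $D_t\oW$ and
$$\W\doteq uf-(u^2/2)_t-(Pu)_x$$
are finite measures on $]0,T[\,\times\T$, and
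\begin{gather}
K\,D_t\oW\le\W\qquad\hbox{for }K\in[k,1],\label{KW}\\
\int_\T\Big(\frac{u^2}2+\oW\Big)(t,x)\,dx\le\bar E+\int_0^t\!\!\int_\T uf\qquad\hbox{for }t\notin\N.\label{tot}
\end{gather}
Finally, let $\nu$ be a weak limit of $\nu^n$. By \eqref{inter}, for all $x_0$ and $r<1/8$,
\begin{equation}\label{inter2}
\int_0^T\!\!\iint_{I_r(x_0)^2}P(t,x)\,|u(t,x)-u(t,x')|\,dx\,dx'dt\le Cr^2\nu\big(I_{4r}(x_0)\big).
\end{equation}

\step{2} {\it The defect.} Let $\langle\,\cdot\,\rangle$ denote the average with respect to the Young measure of $v^n$, in the variable $w$. By \eqref{basic} this is a probability measure on $]0,\infty[$. We have $\oW=\langle W\rangle$ and $0<\langle w\rangle\le v$. Define
$$d\doteq\oW-W(v)=\langle W(w|v)\rangle+p(v)\big(v-\langle w\rangle\big)\ge0 .$$
Our goal is to prove that $d=0$, which implies $v^n\to v$ in measure. We first show that, a.e.,
\begin{equation}\label{Pb}
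kp(v)\le k\langle p\rangle\le P\le p(v)+Cd,
\end{equation}
where $C$ depends only on upper bounds for $v$ and $\oW$ at the given point.

The lower bounds follow from Jensen's inequality and from $P^n\ge kp(v^n)$. For the upper bound, let $B(w)=1-e^{-w}$ and $\vp\in\mathcal C_c^1(]0,T[\,\times\T)$. Take $F=h\sum\vp(t,x_j)B(v_j)S_j$. By \eqref{B} and \eqref{S},
$$\Big|\iint\vp B(v^n)(P^n-P^n_r)\Big|\le C_\vp\sqrt r+o(1),$$
where $P_r^n$ is the average appearing in \eqref{S}. We transfer this averaging to the factor $\vp B(v^n)$, which then converges boundedly in measure. Letting $n\to\infty$ and then $r\to0$, we find $P^nB(v^n)\wto P\langle B\rangle$. By \eqref{delta} and \eqref{equi}, $[P^n-p(v^n)]_+\to0$ in $\L^1$. Hence
$$\big(P-p(v)\big)\langle B\rangle\le\langle\phi\rangle,\qquad\phi(w)\doteq\big(p(w)-p(v)\big)B(w).$$
Upper bounds on $v$ and $\oW$ confine $v$ to a compact subset of $]0,\infty[$. They also bound $\langle H\rangle$, so that $\langle B\rangle\ge c>0$. Since $|\phi|\le C(1+H)$ by \eqref{elem}, we have $|\phi(w)-\phi'(v)(w-v)|\le CW(w|v)$. Thus $\langle\phi\rangle\le Cd$, proving \eqref{Pb}.

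\step{3} {\it Contraction.} Call $x$ {\bf regular} if $\bar Y$ is continuous at $x$, and $x$ is a Lebesgue point of the map $x\mapsto(u,P,Pu)(\cdot,x)$ with values in $\L^1(0,T)$. Almost every $x$ is regular. At a regular point, each monotone function $Y(t,\cdot)$ is continuous.

Fix a reference forward shock and regular points $a<b<a+1/2$. For $*\in\{L,R\}$ consider the measures
$$\bar\eta_*(t)\doteq\frac{(u-u_*)^2/2+\oW-W(v_*)}{p_*}\,dx+dY-v_*\,dx .$$
With $C_1=(|g|+\kappa)(1+|u_L|+|u_R|)/p_R$, set
\begin{align*}
\E(t)&\doteq\min_{a\le X\le b}\Big\{\bar\eta_L(t)\big([a,X[\big)+\bar\eta_R(t)\big([X,b]\big)\Big\},\\
\F(t)&\doteq q_L(u,P)(t,a)-q_R(u,P)(t,b)+C_1\int_a^b(1+|u|)\,dx,\\
\Xi(t)&\doteq\frac1{2p_L(b-a)}\Big(\int_a^b\big(u(t,x)-u_L\big)dx\Big)^2 .
\end{align*}

\begin{lemma}\label{L2}
Let $t_1<t_2$ lie outside $\N$, and assume that $\E(t_1)+\int_{t_1}^{t_2}|\F|\,dt<\min_{[t_1,t_2]}\Xi$. Then
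$$\E(t_2)\le\E(t_1)+\int_{t_1}^{t_2}\F\,dt .$$
The reflected statement holds for backward shocks.
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $[a,b]$, vanish outside $[a-\ve,b+\ve]$, and be affine in between. Define $\E_\chi$ by integrating $\chi\bar\eta_L$ to the left of $X\in[a,b]$ and $\chi\bar\eta_R$ to the right, and minimizing over $X$. Define
$$\F_\chi=\int_{a-\ve}^a\chi'q_L\,dx+\int_b^{b+\ve}\chi'q_R\,dx+C_1\int\chi(1+|u|)\,dx .$$
It suffices to prove the statement for $\E_\chi,\F_\chi$, and then let $\ve\to0$. The hypothesis is a strict inequality, so by continuity we may take $a,b,\ve,v_L,v_R,u_R$ rational. Let
$$\E^n\doteq\min_{a\le x_J\le b}\ h\Big\{\sum_{j<J}\chi_j\eta_L(U_j)+\sum_{j\ge J}\chi_j\eta_R(U_j)\Big\}.$$
The difference $\eta_R-\eta_L$ depends on $v$ only through a multiple of $W(v)$. Hence \eqref{aet} gives $\E^n(t)\to\E_\chi(t)$ for $t\notin\N$. The function $\Xi^n$, defined with $u^n$ in place of $u$, converges uniformly to $\Xi$.

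Suppose that $\E^n<\Xi^n$ at some time, and let $J$ be a minimizer. By the Cauchy--Schwarz inequality, $x_J<b$. Comparing $J$ with $J+1$, we get $\eta_R(U_J)\le\eta_L(U_J)$.

The deterministic part of the forward wave contributes to $h\G\eta_*(U_j)$ the amount
$$(1-\beta)\Big[q_*(u_j^*,P_j)-q_*(U_j)-\delta_j\,\frac{P_j-p(v_j)}{p_*}\Big].$$
Its jump part contributes at most $\beta[q_*(u_j^*,P_j)-q_*(U_j)]$, because shocks dissipate energy. Since $\delta(P-p)\ge0$, the forward wave contributes in total at most $q_*(u_j^*,P_j)-q_*(U_j)$. Likewise, the backward wave contributes at most $q_*(U_j)-q_*(u_{j+1}^*,P_{j+1})$.

We bound $\G\E^n$ from above by keeping the index $J$, with one exception: after a jump caused by the forward wave in the cell $J$, we use the index $J+1$. Summation by parts gives
\begin{align*}
\G\E^n\le\F^n&+\beta\Big[(q_R-\sigma\eta_R)(U_J)-(q_L-\sigma\eta_L)(U_J^\flat)\Big]\\
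&+(1-\beta)\Big[(q_R-q_L)(u_J^*,P_J)-\delta_J\,\frac{P_J-p(v_J)}{p_R}\Big].
\end{align*}
Here $\F^n$ is the discrete version of $\F_\chi$, with fluxes $q_*(u_j^*,P_j)$. It converges to $\F_\chi$ weakly in $\L^1(0,T)$. For $n\ge n_0$, the last two terms are $\le0$ by Lemma~\ref{L1}. Hence
$$\E^n(t)\le\E_\chi(t_1)+\int_{t_1}^t\F_\chi+o(1),$$
up to and including the first time after $t_1$ at which $\E^n\ge\Xi^n$. By the hypothesis, for $n$ large there is no such time in $[t_1,t_2]$. Taking $t=t_2$ proves the inequality. Backward shocks are treated in the same way.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{s6}

We shall derive a Gronwall inequality for $d$ along particle paths. In this section $\|\cdot\|$ is the norm in $\L^1(0,T)$, and $u(x)$ stands for $u(\cdot,x)$. Superscripts $\pm$ on $v,d,\oW$ denote one-sided limits in time, and $p^\pm=p(v^\pm)$.

\step{1} {\it Bounds along a.e.\ particle path.} Since $D_t\oW$ is a finite measure, $\oW(\cdot,x)$ has bounded variation for a.e.\ $x$, and $\sup_t|\oW|\in\L^1(\T)$. For all $w,M>0$ one has $W(w)\le W(M)+Mp(w)$. By \eqref{Pb} this gives $\oW\le W(M)+MP/k$. According to (A2), $W(M)\to-\infty$ as $M\to\infty$. Therefore
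\begin{equation}\label{low}
\mathop{\rm ess\,inf}_{0<t<T}P(t,x)>0\qquad\hbox{for a.e. }x.
\end{equation}
For a.e.\ $x_0$ and all small $r$, the infimum in \eqref{low} exceeds some $c(x_0)>0$ on half of $I_r(x_0)$, and $\nu(I_{4r}(x_0))\le C(x_0)r$. From \eqref{inter2} and the triangle inequality,
$$\iint_{I_r(x_0)^2}\|u(x)-u(x')\|\,dx\,dx'\le C(x_0)\,r^3 .$$
The means of $u(x)$ over $I_r(x_0)$ and $I_{r/2}(x_0)$ thus differ by $\O(r)$ in norm. Summing over dyadic scales, for a.e.\ $x_0$ we obtain
\begin{equation}\label{camp}
\int_{I_r(x_0)}\|u(x)-u(x_0)\|\,dx\le C(x_0)\,r^2\qquad\hbox{for all }r\le1 .
\end{equation}
Hence the functions $t\mapsto2r^{-2}\int_0^r\big(Y(t,x_0+z)-Y(t,x_0)\big)dz$ have uniformly bounded variation, and their values at $t=0$ tend to $\bar v(x_0)$. Their a.e.\ limit $v(\cdot,x_0)$ therefore has bounded variation. It is bounded away from zero because $W(v)\le\oW$.

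\step{2} {\it Good particles.} We use a decomposition of Calder\'on--Zygmund type. Let $\Lambda$ be the finite measure on $\T$ given by the sum of $d\bar Y$, of the $x$-marginal of $|\W|$, and of $\big(\int_0^Tu^2dt+\sup_t|\oW|\big)dx$.

Choose a compact set $G\subset\T$ of regular points, with complement of arbitrarily small measure, such that the following hold uniformly for $x_0\in G$:
\begin{itemize}
\item the estimate \eqref{camp}, and the bound $\Lambda(I_r(x_0))\le Cr$ for all $r$;
\item bounds on $v,1/v,\oW$ and on their variation in time;
\item the estimate \eqref{Pb}, for a.e.\ $t$.
\end{itemize}
From now on constants may depend on $G$. In particular $P$ is bounded on $[0,T]\times G$.

Let $a<b$ belong to $G$, and let $m(t)$ be the mean of $u(t,\cdot)$ over $[a,b]$. The momentum equation and \eqref{camp} give
\begin{equation}\label{ab}
(b-a)\dot m=P(a)-P(b)+\int_a^bf\,dx,\qquad\|u(a)-m\|+\|u(b)-m\|\le C(b-a).
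\end{equation}
The time derivative of $\frac12\int_a^b(u-m)^2dx$ is the measure
$$P(a)\big(u(a)-m\big)-P(b)\big(u(b)-m\big)+\int_a^b(u-m)f\,dx-\W\big(\,\cdot\times[a,b]\big),$$
whose mass is at most $C(b-a)$. Together with the bound on $\Lambda$, this shows that for a.e.\ $t$
\begin{equation}\label{gap}
Y(t,b)-Y(t,a)+\int_a^b\big(|\oW|+(u-m)^2\big)dx\le C(b-a).
\end{equation}
In particular, $dY=v\,dx$ on $G$.

We call {\bf gaps} the connected components of $\T\setminus G$. Define $\tilde u,\tilde f$ by replacing $u,f$ on each gap with their means over the gap. Define $\tilde P$ by affine interpolation of $P$ across each gap. Then
\begin{equation}\label{til}
\tilde u_t+\tilde P_x=\tilde f,\qquad0\le\tilde P\le C,\qquad|\tilde f|\le C .
\end{equation}
By \eqref{ab}, the map $x\mapsto\tilde u(x)\in\L^1(0,T)$ is Lipschitz on $G$, and at the ends of each gap it has jumps of the order of the gap's length. So $D_x\tilde u=dt\otimes D\tilde u(t,\cdot)$ is a finite measure. Since $Y_t=u$, it is the sum of a measure carried by the endpoints of the gaps and of
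$$\mu\doteq D_tv(\cdot,x)\otimes dx|_G .$$
Notice that $|\mu|$ gives no mass to Lebesgue null sets of particles, nor to Lebesgue null sets of times.

We also have $\int_G|v(t,x)-\bar v(x)|\,dx\le|D_x\tilde u|(]0,t[\,\times\T)\to0$ as $t\to0$. As $G$ is arbitrarily large, $v(0+,x)=\bar v(x)$ a.e.\ on $\T$. Letting $t\to0$ in \eqref{tot}, and using the weak continuity of $u$, we get $\int\oW(0+,x)\,dx\le\int W(\bar v)\,dx$. Since $d\ge0$,
\begin{equation}\label{d0}
d(0+,x)=0\qquad\hbox{for a.e. }x .
\end{equation}

\step{3} {\it The work done on good particles.} A superscript $\tau$ will denote convolution in time with a smooth even probability kernel, rescaled to have support in $[-\tau,\tau]$. Let $\widehat P$ be a weak-$*$ limit of $P^{\tau\tau}$ in $\L^\infty(|\mu|)$, along a sequence $\tau\to0$. We claim that
\begin{equation}\label{work}
\W=-\widehat P\,\mu\qquad\hbox{on }]0,T[\,\times G .
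\end{equation}
Fix $\psi\in\mathcal C_c^1(]0,T[)$ and set $\Phi_\tau(x)=\int\psi P^\tau u^\tau dt$. For $a<b$ in $G$,
$$\Phi_\tau(b)-\Phi_\tau(a)=\int\psi\Big\{P^\tau(b)\big(u^\tau(b)-m^\tau\big)-P^\tau(a)\big(u^\tau(a)-m^\tau\big)+m^\tau\big(P^\tau(b)-P^\tau(a)\big)\Big\}dt .$$
By \eqref{ab}, the last term contributes
$$(b-a)\int\psi'\,\frac{(m^\tau)^2}2\,dt+\int\psi\,m^\tau\int_a^bf^\tau dx\,dt .$$
Hence the functions $\Phi_\tau$ are Lipschitz on $G$, uniformly in $\tau$. They converge pointwise to $\Phi=\int\psi Pu\,dt$. Their derivatives along $G$ therefore converge weak-$*$ in $\L^\infty(G)$.

Write $\W=\W_x\otimes dx$ over $G$, which is possible by the bound on $\Lambda$. For a.e.\ $x\in G$,
\begin{align*}
\Phi_\tau'&=\int\Big(\psi'\frac{(u^\tau)^2}2+\psi u^\tau f^\tau\Big)dt+\int\psi P^\tau\,\partial_tv^\tau\,dt,\\
\Phi'&=\int\Big(\psi'\frac{u^2}2+\psi uf\Big)dt-\int\psi\,d\W_x .
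\end{align*}
Since $\int\psi P^\tau\partial_tv^\tau dt=\int\psi P^{\tau\tau}\,dD_tv+\O(\tau)$, the claim follows.

Combining \eqref{work} with \eqref{KW}, for a.e.\ $x\in G$ we obtain
\begin{equation}\label{main}
K\,D_t\oW\le-\widehat P\,D_tv\qquad\hbox{for }K=k\hbox{ and }K=1 .
\end{equation}
Moreover, $\widehat P$ lies between the lower and upper pointwise limits of $P^{\tau\tau}$. By \eqref{Pb},
\begin{equation}\label{hat}
k\,\frac{p^-+p^+}2\le\widehat P\le\frac{p^-+p^+}2+C(d^-+d^+)\qquad|\mu|\hbox{-a.e.}
\end{equation}

\step{4} {\it The Gronwall inequality.} In this and the next three steps we prove that, for a.e.\ $x\in G$,
\begin{equation}\label{gron}
D_td\le C\,d^-\,|D_tv| .
\end{equation}
Consider first the non-atomic parts of these measures. By the chain rule, $D_td=D_t\oW+p(v)D_tv$. Where $D_tv$ is negative, we use \eqref{main} with $K=1$ and the upper bound in \eqref{hat}. Elsewhere we use $K=k$ and the lower bound, obtaining $D_td\le0$. This gives \eqref{gron} for the non-atomic parts.

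At a time where $v^+\ge v^-$, the choice $K=k$ yields
\begin{equation}\label{up}
d^+-d^-\le\int_{v^-}^{v^+}p\,dw-\frac{p^-+p^+}2\,(v^+-v^-)\le0 .
\end{equation}
There remain the jumps with $s\doteq v^--v^+>0$, at which we must show that
\begin{equation}\label{goal}
d^+-d^-\le Csd^- .
\end{equation}
At such a jump, \eqref{main} with $K=1$ reads
\begin{equation}\label{down}
d^+-d^-+W(v^+|v^-)\le(\widehat P-p^-)\,s .
\end{equation}
By \eqref{hat} and the error bound for the trapezoidal rule, $d^+-d^-\le Cs(s^2+d^-+d^+)$. Therefore
\begin{equation}\label{easy}
s^2+d^+\le Cd^-\qquad\Longrightarrow\qquad\eqref{goal}.
\end{equation}
We call $\Sigma$ the set of points $(t,x)$ such that $\tilde u(t,\cdot)$ has bounded variation and has a jump at $x$.

\step{5} {\it Downward jumps outside $\Sigma$.} We show that, at $|\mu|$-a.e.\ such jump,
\begin{equation}\label{slow}
\widehat P\le p^-+Cd^- .
\end{equation}
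In view of \eqref{down}, this implies \eqref{goal}. The reason for \eqref{slow} is that nearby particles, not yet compressed, feel almost the same pressure.

Up to a null set, these jumps lie on countably many graphs $t=\zeta(x)$, $x\in Z\subset G$. By the theorems of Lusin and Egorov, we may assume the following. The set $Z$ is compact, and $s$ is bounded away from zero along the graph. The functions $\zeta$, $v^-$, $d^-$ are continuous on $Z$, and the left limits $v^-,d^-$ are attained uniformly.

Almost every time is a Lebesgue point of $t\mapsto|D\tilde u(t,\cdot)|(I)$ for all rational intervals $I$. At such a time, and at a point outside $\Sigma$, a square of side $\O(\tau)$ around the point has $|D_x\tilde u|$-measure $o(\tau)$. Hence, for a.e.\ $x\in Z$,
\begin{equation}\label{thin}
{\rm meas}\big\{x'\in Z\,;\ |x'-x|\le\tau,\ |\zeta(x')-\zeta(x)|\le2\tau\big\}=o(\tau).
\end{equation}
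Fix $\ve\in\,]0,1[$ and partition $\T$ into intervals $I$ with $\ve\tau/2\le|I|\le\ve\tau$. The points $x\in Z\cap I$ for which
$${\rm meas}\{x'\in Z\cap I\,;\ \zeta(x')\ge\zeta(x)\}<\ve|I|$$
form a set of measure at most $\ve|I|$. We combine this with \eqref{thin} and with the density theorem. For all $x\in Z$ outside a set of measure $\ve+o(1)$, we find $x'\in Z$ and $b\in G$ such that
$$|x'-x|\le\ve\tau,\qquad\zeta(x')>\zeta(x)+2\tau,\qquad\tau\le b-x\le2\tau .$$
By \eqref{Pb} and the choice of $Z$,
$$P^{\tau\tau}(\zeta(x),x')\le(p^-+Cd^-)(\zeta(x),x)+o(1).$$
Let $m$ be the mean of $u$ between $x$ and $x'$, and $m_1$ its mean over $[x,b]$. By \eqref{ab}, $|\dot m_1|\le C/\tau$ and $\|m-m_1\|\le C\tau$. Thus $|\dot m^{\tau\tau}|\le C/\tau$, and \eqref{ab} gives
$$\big|P^{\tau\tau}(\zeta(x),x)-P^{\tau\tau}(\zeta(x),x')\big|\le C\ve .$$
Since $P^{\tau\tau}$ is bounded on $G$, letting $\tau\to0$ and then $\ve\to0$ proves \eqref{slow}.

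\step{6} {\it The local structure at points of $\Sigma$.} Given rational numbers $c_1\ne c_2$ and $r>0$, consider the points $(t,x)$ where $\tilde u(t,\cdot)$ is within $|c_1-c_2|/4$ of $c_1$ on $]x-r,x[$, and within the same distance of $c_2$ on $]x,x+r[$. These countably many sets cover $\Sigma$. If $(t,x)$ and $(t',x')$ lie in the same set and $0<x'-x<r$, then by \eqref{til}
$$\tfrac12|c_1-c_2|\,(x'-x)\le\Big|\int_x^{x'}\big(\tilde u(t,z)-\tilde u(t',z)\big)dz\Big|\le C|t-t'| .$$
Hence $\Sigma$ is covered by countably many Lipschitz curves $x=X(t)$. The times where $\dot X$ vanishes or does not exist are mapped by $X$ to a null set. The rest of each curve is covered by countably many Lipschitz graphs $t=\zeta(x)$.

Recall that $|\mu|$ neglects null sets both of times and of particles. So $|\mu|$-a.e.\ point $(t_0,x_0)\in\Sigma$ has the following properties.
\begin{itemize}
\item It lies on two such curves, with $\dot X(t_0)=1/\zeta'(x_0)=\sigma\ne0$. Moreover $x_0$ is a density point of $G$.
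\item The time $t_0$ is a Lebesgue point of the traces $\tilde u(t,X(t)\pm)$. For every integer $l$, it is also a Lebesgue point of the variation of $\tilde u(t,\cdot)$ over $0<|x-X(t)|<1/l$.
\item The point $x_0$ has the analogous property for $\oW$ and $v{\bf1}_G$ along $t=\zeta(x)$, with variations taken in time.
\end{itemize}
By reflection we may assume $\sigma>0$. Let $u^+$ and $u^-$ be the left and right traces of $\tilde u(t_0,\cdot)$ at $x_0$, respectively. Use the rescaled variables $t'=(t-t_0)/r$, $x'=(x-x_0)/r$.

The above variations decrease to zero as $l\to\infty$. The gaps meeting $I_{Cr}(x_0)$ have total length $o(r)$, so by \eqref{gap} their contribution is negligible. It follows that, as $r\to0$, in measure with respect to $t'$ and locally in $x'$,
\begin{equation}\label{blow}
u,\tilde u\to u^\pm\ \hbox{ in }\L^2,\qquad\oW\to\oW^\pm\ \hbox{ in }\L^1,\qquad r^{-1}dY\to v^\pm dx'\ \hbox{ in total variation}.
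\end{equation}
Here the sign is $+$ behind the front, where $x'<\sigma t'$, and $-$ ahead of it. The functions $u,\tilde u,v$ also converge in $\L^1_{loc}(\R^2)$.

Assume $s=v^--v^+>0$. From $Y_t=u$ we get
$$\delta\doteq u^+-u^-=\sigma s>0 .$$
By \eqref{til}, every weak-$*$ limit of the rescaled $\tilde P$ has the form
\begin{equation}\label{Pi}
\pi(t')+\sigma\delta\,{\bf1}_{\{x'<\sigma t'\}},\qquad\hbox{with}\quad\pi\le p^-+Cd^- ,
\end{equation}
the last bound being due to \eqref{Pb}. In particular $\sigma\delta\le C$, hence $\delta^2=\sigma\delta s\le C$.

Again by \eqref{til}, for smooth $\psi$ the functions $x'\mapsto\int\psi(t')\tilde P\,dt'$ converge locally uniformly. So \eqref{Pi} also describes the weak limit of $\tilde P$ along any convergent sequence of lines $x'=\,$const. Taking $x'=0$ and $r=\tau$, we obtain $\widehat P\le p^-+Cd^-+\sigma\delta/2$. By \eqref{down},
\begin{equation}\label{crude}
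d^++W(v^+|v^-)\le Cd^-+\delta^2/2 .
\end{equation}

\step{7} {\it Shocks do not create oscillations.} As reference shock we take the forward shock of strength $\delta$ with right state $U_R=(v^-,u^-)$. Then $u_L=u^+$, and $p_L\le C$ by \eqref{psi}.

If $8p_Ld^-\ge p_R\delta^2$, then \eqref{crude} gives $s^2+d^+\le Cd^-$, and \eqref{easy} applies. Assume therefore
\begin{equation}\label{small}
8p_Ld^-<p_R\delta^2 .
\end{equation}
We apply Lemma~\ref{L2} with $t_1,t_2\notin\N$ and $a,b\in G$ whose rescaled values tend to
$$t_1'=-1,\qquad t_2'=1,\qquad a'=-\sigma,\qquad b'=3\sigma .$$
By Fubini's theorem they can be chosen so that \eqref{blow} holds at the times $t_1,t_2$, and
$$\int_{t_1}^{t_2}\big(|u(t,a)-u^+|+|u(t,b)-u^-|\big)dt=o(r).$$
Since $P$ is bounded on $G$, this gives $\int_{t_1}^{t_2}|\F|\,dt=o(r)$.

At time $t_1$, all but $o(r)$ of the interval $[a,b]$ lies ahead of the front. Hence
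$$\E(t_1)\le4\sigma r\,d^-/p_R+o(r).$$
At each time in $[t_1,t_2]$, a length at least $2\sigma r-o(r)$ lies ahead of the front. Since $t\mapsto\int_a^bu\,dx$ is uniformly Lipschitz, $\min\Xi\ge\sigma r\delta^2/(2p_L)-o(r)$. By \eqref{small}, the hypothesis of the lemma holds for $r$ small.

At time $t_2$ the front splits $[a,b]$ into two halves. Ahead of it, the limit density of $\bar\eta_R$ is $d^-/p_R$, while that of $\bar\eta_L$ is at least $\delta^2/(2p_L)>d^-/p_R$. Behind it, the limit density of $\bar\eta_L$ is $(d^++W(v^+|v_L))/p_L$, while that of $\bar\eta_R$ is at least $\delta^2/(2p_R)$. The lemma thus yields
$$\min\Big\{\frac{d^++W(v^+|v_L)}{p_L}\,,\ \frac{\delta^2}{2p_R}\Big\}+\frac{d^-}{p_R}\le\frac{2d^-}{p_R}\,.$$
By \eqref{small}, we conclude that
\begin{equation}\label{key}
d^++W(v^+|v_L)\le\frac{p_L}{p_R}\,d^- .
\end{equation}
If $s^2\le d^-$, then \eqref{easy} applies. If $d^-<s^2$, then \eqref{key} gives $|v_L-v^+|\le Cs$, and hence $p_L/p_R\le1+Cs$. Inserting this in \eqref{key}, we obtain \eqref{goal}. The proof of \eqref{gron} is complete.

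From \eqref{gron}, \eqref{d0} and Gronwall's lemma for measures, $d(\cdot,x)\equiv0$ for a.e.\ $x\in G$. Since $G$ is arbitrarily large,
\begin{equation}\label{strong}
d=0\ \hbox{ a.e.},\qquad v^n\to v\ \hbox{ in measure}.
\end{equation}
Parts (i) and (ii) of the theorem now follow from \eqref{KW}, \eqref{tot} and steps {\bf1}--{\bf2}. By \eqref{Pb}, there is a unique $\theta\in[0,1]$ with $P=[\theta k+(1-\theta)]\,p(v)$.

\step{8} {\it Admissibility of the jumps.} Since $d=0$ and $p$ is strictly convex, \eqref{up} rules out upward jumps. Moreover, \eqref{down} and \eqref{slow} rule out downward jumps outside $\Sigma$. At the remaining jumps \eqref{small} holds, so \eqref{key} gives $v^+=v_L$. This is \eqref{RH}. These statements hold $|\mu|$-a.e., hence at all jumps of a.e.\ particle in $G$.

To identify $\theta$, fix a subsequence $r\to0$ with limit \eqref{Pi}. Repeat step {\bf7} with the reference velocities $u^\pm+\ve$, where $\ve>0$ is small. The hypothesis of Lemma~\ref{L2} still holds. In the limit, $\E(t_1)/r\le C\ve^2$ and
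$$\frac1r\int_{t_1}^{t_2}\F\,dt\ \longrightarrow\ -\ve\Big(\frac1{p_R}-\frac1{p_L}\Big)\int_{-1}^1(p^--\pi)\,dt' .$$
Since $\E(t_2)\ge0$ and $\pi\le p^-$, letting $\ve\to0$ gives $\pi=p^-$ on $[-1,1]$. Hence the nonnegative function $(p(v)-P){\bf1}_G$, rescaled, tends to zero weakly in the strip $|t'|<1$. It therefore tends to zero in $\L^1$ on bounded parts of this strip, and so does $\theta$. As $r\to0$ is arbitrary, the convergence holds in $\L^1_{loc}(\R^2)$. This proves (iii).

\step{9} {\it Return to Eulerian coordinates.} Define $\rho(t,\cdot)$ as the push-forward of $dx$ by $Y(t,\cdot)$. Since $Y_x=v>0$ a.e., this measure is absolutely continuous, and $\rho(t,Y)=1/v$. We transfer $u,\theta,P,f$ to the set $\{\rho>0\}$ through $y=Y(t,x)$, and set $u=P=0$ elsewhere. The mass equation follows from $Y_t=u$. Condition (iii) of Definition~\ref{def} follows from the continuity of $Y$ and the weak continuity of $u$ in $\L^2_{loc}$.

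Let $\vp(t,y)$ be smooth, with compact support in $]0,T[\,\times\R$. Take
$$F=h\sum_{j\in\mathbb Z}\vp(t,Y_{j+1})A(u_j),\qquad A(u)=M\tanh(u/M).$$
We use \eqref{cons} and \eqref{A}, sum by parts, and recall that $Y_{j+1}-Y_j=hv_j$. By \eqref{equi} and \eqref{strong}, $P^nv^n\wto Pv$ in $\L^1$. In the limit,
$$\Big|\iint\Big\{(\vp_t+u\vp_y)A(u)+(Pv\,\vp_y+f\vp)A'(u)\Big\}dx\,dt\Big|\le\frac CM\,,$$
where $\vp$ and its derivatives are evaluated at $(t,Y(t,x))$. Letting $M\to\infty$ and changing variables, we obtain the momentum equation in \eqref{sys}.

It remains to verify the switching rule. At a.e.\ point where the pointwise derivative $v_t$ is nonzero, $\widehat P=P$. The absolutely continuous part of \eqref{main} thus reads
$$\big(P-Kp(v)\big)\,v_t\le0\qquad\hbox{for }K=k\hbox{ and }K=1 .$$
Hence $\theta=1$ where $v_t>0$, and $\theta=0$ where $v_t<0$. By step {\bf2}, the pointwise derivative $\tilde u_x$ exists and equals $v_t$ a.e.\ on $[0,T]\times G$. The sets $Y(t,G)$ exhaust $\{\rho(t,\cdot)>0\}$ up to a null set. Therefore the approximate derivative $u_y$ exists and equals $v_t/v$ at a.e.\ point where $\rho>0$. This proves \eqref{law} and completes the proof of Theorem~\ref{THM}.\qed

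\end{document}
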